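\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newenvironment{restated}[1]{\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\medskip}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\eps}{\varepsilon}

\title{Unions of Nearly Euclidean Sets and Hypercube Amplifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Makarychev and Makarychev \cite{MM} showed that if a metric space is the union of two sets, each of which embeds into Hilbert space with bounded distortion, then the whole space embeds with bounded distortion. We study how this bound must depend on the number of sets and on their distortions. For $k$ sets of distortion $D$, the known upper bound was polynomial in $k$ and the known lower bound was logarithmic.}

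\emph{We prove a lower bound of $\binom{k+D-1}{k}$ for every $D>1$. Thus an arbitrarily small distortion in the individual sets forces polynomial distortion in their union. We also prove that the distortions of the sets can multiply, so the bound $O(D_AD_B)$ of \cite{MM} for two sets is optimal. Our examples are built recursively by hanging copies of a hypercube next to the original, a device taken from lower bounds for vertex sparsifiers.}

\emph{We then match the first lower bound up to a factor $O(D^3\log^{7/2}k)$, using a rounding scheme for $0$-extension in which whole sets act as terminals. For each fixed $D>1$, the worst-case distortion is therefore $k^{D-1}$, up to a polylogarithmic factor.}
\end{abstract}

\section{Introduction}

\subsection{Background}

Suppose that a metric space $X$ is covered by sets $U_1,\dots,U_k$, and that $U_i$ embeds into Hilbert space with distortion $D_i$. Nothing is assumed about distances between different sets. Write $\cD(D_1,\dots,D_k)$ for the worst possible Euclidean distortion of $X$, and $\cD_k(D)$ when every $D_i$ equals $D$. As in vertex sparsification \cite{CLLM}, the aim is a guarantee that depends on $k$ and not on the size of $X$.

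Answering a question of Naor, Makarychev and Makarychev \cite{MM} proved that
\[
\cD(D_A,D_B)\le 7D_AD_B+2(D_A+D_B).
\]
Their lower bound is $\max\{D_A,D_B,3\}$. They asked for the true dependence on $D_A$ and $D_B$, and for the behavior with $k$ sets. Iterating their theorem gives $\cD(D_1,\dots,D_k)\le 11^{k-1}\prod_i D_i$.

Chakarov, Mahabadi, Makarychev and Vakilian \cite{CMMV} recently made the dependence on $k$ polynomial. They proved
\[
\cD_k(1)=O(k^{1.128}\log k)\qquad\text{and}\qquad \cD_k(D)=O\big(D\,k^{D-1+\pi/D}\log k\big).
\]
They also obtained $O(\log k)$ when each set stays isometrically Euclidean after any two points are added to it. The only lower bound we know of that grows with $k$ is $\Omega(\log k)$, which comes from an expander split into single points \cite{LLR}. This leaves three questions.

\begin{enumerate}
\itemsep=0pt
\item When the sets have constant distortion, is polynomial growth in $k$ necessary, or does a logarithmic bound like Bourgain's \cite{Bou} hold?
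\item Do the distortions of the sets have to multiply?
\item If the growth is polynomial, what is the exponent?
\end{enumerate}

The next two subsections answer these questions and explain where our methods come from.

\subsection{Polynomial Lower Bounds}

For real $D\ge1$ put
\[
B_k(D)=\binom{k+D-1}{k}=\prod_{m=1}^k\Big(1+\frac{D-1}{m}\Big).
\]
For fixed $D$, this is asymptotic to $k^{D-1}/\Gamma(D)$.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ and $D>1$, $\cD_k(D)\ge B_k(D)$.
\end{theorem}

\begin{theorem}\label{thm:product}
For all $D_1,\dots,D_k>1$, $\cD(D_1,\dots,D_k)\ge \frac{1}{k!}\prod_{i}D_i$.
\end{theorem}

In particular $\cD(D_A,D_B)=\Theta(D_AD_B)$, and for each fixed $k$ the iterated bound of \cite{MM} is optimal up to a constant.

Our starting point is the lower bound for cut-sparsifiers of Charikar, Leighton, Li and Moitra \cite{CLLM}. They attach a second copy of the vertex set to a hypercube. The two copies look alike at large scales, but only one of them has short edges, and those edges restrict what a solution can do on both. Related twisted cubes appear in \cite{JLS,NR}. For Hilbert space, the restriction is Enflo's inequality \cite{Enf}, and a single such gadget costs a factor $D$.

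The new ingredient is a way to stack these gadgets without letting the loss accumulate inside any one set. We cut each edge of the cube into segments and deal the segments out to the $m$ sets still in play. Each set gets a good embedding by putting all the necessary stretch on the segments it owns. In a high power of this space, the segments of one type form hypercubes again. We repeat the construction on each of those hypercubes, using every set except the owner.

As a result, the embedding of a single set never stretches a segment beneath which that set continues. An embedding of the whole space has no such segments to spare, and it loses a factor $1+(D-1)/m$ at this level. Recursive replacement of edges is familiar from diamond graphs \cite{NRab}. Here we replace whole subcubes.

\subsection{A Matching Upper Bound}

\begin{theorem}\label{thm:upper}
For every $k\ge2$ and $D\ge1$, $\cD_k(D)=O\big(D^3\log^{7/2}k\cdot B_{k-1}(D)\big)$, with an absolute implied constant.
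\end{theorem}

Since $B_{k-1}(D)\le B_k(D)$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the exponent is exactly $D-1$. They do not determine the polylogarithmic factor, which we have not tried to optimize. In particular, at $D=1$ they do not determine the order of growth.

Theorem~\ref{thm:upper} is derived from an extension theorem.

\begin{theorem}\label{thm:ext}
Let $k\ge2$ and let $X=U_1\cup\dots\cup U_k$ be a finite metric space in which every $U_i$ has Euclidean distortion at most $D$. Every $1$-Lipschitz map $f:U_1\to\ell_2$ extends to $X$ with Lipschitz constant $O\big(D^2\log^2k\cdot B_{k-1}(D)\big)$.
\end{theorem}

The proof uses a second idea from \cite{CLLM}: run the random hierarchical decomposition of \cite{CKR,FRT} with only the $k$ terminals as centers, so that the loss depends only on $k$. Our terminals are the sets $U_i$. Averaging over random partitions to extend a Lipschitz map is due to Lee and Naor \cite{LN}. Passing a map from one set to another through a net and Kirszbraun's theorem is from \cite{MM}. Averaging over the order in which the sets are treated is the method of \cite{CMMV}.

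The difference from \cite{CMMV} is that each of our maps is inherited from a single set. The cost of crossing between sets is therefore paid at the end and never compounds. The last step, from extensions to an embedding, is a simplified and slightly lossier form of the argument in \cite{CMMV}. We include it for completeness.

\section{Euclidean Distortion}

All metric spaces in this paper are finite. This loses nothing, since the Euclidean distortion of a space is the supremum over its finite subsets. We write $\|\cdot\|$ for the Euclidean norm. Powers of metric spaces carry the $\ell_2$-product metric.

\begin{definition}
The \emph{distortion} $c_2(X)$ is the least $c$ for which some $F:X\to\ell_2$ satisfies $d(u,v)\le\|F(u)-F(v)\|\le c\,d(u,v)$ for all $u,v$. We let $\cD(D_1,\dots,D_k)$ be the supremum of $c_2(X)$ over all $X=U_1\cup\dots\cup U_k$ with $c_2(U_i)\le D_i$. The sets may overlap.
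\end{definition}

\begin{definition}
For a map $F$ from a finite set to $\ell_2$, let $\sd(F)=(\E\|F-\E F\|^2)^{1/2}$, where the expectation is over the uniform measure.
\end{definition}

This is a seminorm, and $\sd(F)^2=\frac12\E\|F(x)-F(y)\|^2$ for independent $x,y$. In particular, a $1$-Lipschitz map on $\{0,1\}^n\subset\R^n$ has $\sd(F)\le\sqrt n/2$. We use three classical facts.

\begin{fact}[Kirszbraun \cite{Kir}]\label{fact:kir}
A Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole domain space with the same Lipschitz constant.
\end{fact}

\begin{fact}[Poincar\'e inequality on the cube]\label{fact:cube}
If $g:\{0,1\}^N\to\R$ and $xy$ is a uniformly random edge of the cube, then $\sd(g)^2\le\frac N4\E(g(x)-g(y))^2$.
\end{fact}

\begin{fact}[Records]\label{fact:rec}
List $n$ items in a fixed way and rank them uniformly at random. Call an item a \emph{record} if it outranks every item listed before it. The events that the $m$-th item is a record, for $1\le m\le n$, are independent and have probabilities $1/m$.
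\end{fact}

\section{Lower Bounds for Unions}

\subsection{A Subdivided Hypercube}\label{sec:gadget}

Fix an index set $I$ of size $m\ge1$ and numbers $D_i\ge1$ for $i\in I$. Fix positive numbers $\lambda_i$ whose sum $\lambda$ satisfies
\begin{equation}\label{eq:adm}
\lambda\le1\le\lambda+(D_i-1)\lambda_i\qquad\text{for all }i\in I.
\end{equation}
Let $M>m$ be odd and let $N\ge2$. Give each $t\in\{1,\dots,M\}$ an \emph{owner} $o(t)\in I$, so that each $i$ owns $M_i\ge\lfloor M/m\rfloor$ values of $t$. Put $\ell_t=\lambda_{o(t)}/M_{o(t)}$. Then
\begin{equation}\label{eq:ell}
\sum_t\ell_t=\lambda,\qquad \ell_t\le1,\qquad \ell_t\le\frac{m\lambda_{o(t)}}{M-m}.
\end{equation}
The points $z_s=(\ell_1+\dots+\ell_s)/\lambda$, for $0\le s\le M$, cut $[0,1]$ into segments. We say that $[z_{t-1},z_t]$ has \emph{type} $t$ and belongs to $o(t)$.

Let $G$ be the set of points of $\{z_0,\dots,z_M\}^N$ with at most one coordinate outside $\{0,1\}$. So $G$ is the hypercube with each edge subdivided. With $\beta=2/\lambda$ and $\omega(a)=\sqrt{a+\beta^2}-\beta$, define
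\[
\delta(u,v)=\max\big\{\lambda\|u-v\|,\ \omega(\|u-v\|_1)\big\}.
\]
The function $\omega$ is concave and increasing with $\omega(0)=0$, so $\delta$ is a metric on $G$. Note that $\sqrt a-\beta\le\omega(a)\le\lambda a/4$. Let $\pi_G:G\to\{0,1\}^N$ round the fractional coordinate, if there is one, down to $0$.

For $i\in I$, let $h_i:[0,1]\to[0,1]$ be the piecewise linear increasing bijection with slope $\lambda$ on the segments that $i$ does not own, and slope $\lambda(1-\lambda+\lambda_i)/\lambda_i$ on those it owns. By \eqref{eq:adm}, all slopes lie in $[\lambda,D_i\lambda]$. Let $\psi_i:G\to\R^N$ apply $h_i$ to each coordinate.

\begin{claim}\label{cl:gadget}
For all $i\in I$ and $u,v\in G$:
\begin{enumerate}
\itemsep=0pt
\item[(a)] $\delta(u,v)\le\|\psi_i(u)-\psi_i(v)\|\le D_i\,\delta(u,v)$.
\item[(b)] $\|\psi_i(u)-\pi_Gu\|\le1$ and $\big|\delta(u,v)-\|\pi_Gu-\pi_Gv\|\big|\le\beta+2$.
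\item[(c)] If $u,v$ are the ends of a segment of type $t$ on an edge of the cube, then $\delta(u,v)=\ell_t$. If moreover $o(t)\ne i$, then $\psi_i(u)-\psi_i(v)$ is $\pm\ell_t$ times a coordinate vector.
\end{enumerate}
\end{claim}

\begin{proof}
The bounds on the slopes give $\lambda\|u-v\|\le\|\psi_i(u)-\psi_i(v)\|\le D_i\lambda\|u-v\|$. For (a), it remains to compare with $\omega(a)$, where $a=\|u-v\|_1$.

Let $p$ count the coordinates in which one point has a $0$ and the other has a $1$. The points differ in at most two further coordinates, so $p\le a\le p+2$. If $a\ge3$, then
\[
\|\psi_i(u)-\psi_i(v)\|\ge\sqrt p\ge\sqrt{a-2}\ge\omega(a),
\]
where the last step holds because $\beta\sqrt{a-2}\ge1$. If $a<3$, the points differ in at most four coordinates, so $\lambda\|u-v\|\ge\lambda a/2\ge\omega(a)$.

The first part of (b) holds because $h_i$ fixes $0$ and $1$. Together with (a), it gives $\delta(u,v)\le\|\pi_Gu-\pi_Gv\|+2$. In the other direction, $\|\pi_Gu-\pi_Gv\|^2\le a+2$, so $\|\pi_Gu-\pi_Gv\|\le\sqrt a+2\le\delta(u,v)+\beta+2$.

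In (c) we have $\|u-v\|=\|u-v\|_1=\ell_t/\lambda$ and $\omega(\ell_t/\lambda)\le\ell_t/4$. Both statements follow.
\end{proof}

\subsection{A Poincar\'e Inequality for Powers}

Let $\Omega$ be the set of \emph{states} $(e,s)$, where $e$ is an edge of $\{0,1\}^N$ and $0\le s\le M$. The state $(e,s)$ represents the point of $e$ whose varying coordinate equals $z_s$. Each vertex of the cube is represented by $N$ states, and each other point of $G$ by one.

We use $M+1$ partitions of $\Omega$. For $1\le t\le M$, the partition $\cP_t$ pairs $(e,t-1)$ with $(e,t)$ for every $e$. The partition $\cP_0$ groups the states that represent the same vertex. In each partition, all remaining states are singletons.

Let $E_t$ average a function over the classes of $\cP_t$. Then $E_t^{\otimes n}$ averages over the classes of the product partition $\cP_t^n$ of $\Omega^n$. Norms of functions are $L_2$ norms for the uniform measure.

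We need an inequality whose constant is asymptotically sharp and independent of $n$. The proof reduces to two projections and uses the tensorization of maximal correlation \cite{Wit}.

\begin{lemma}\label{lem:poincare}
For every $n\ge1$ and $F:\Omega^n\to\ell_2$,
\[
\sd(F)\le\sqrt2\,(M+1)\Big(1+\frac{\sqrt N}2\Big)\Big(\sum_{t=0}^M\|F-E_t^{\otimes n}F\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By summing over coordinates, we may assume that $F$ is real-valued. Put $\gamma^{-1}=2(M+1)^2(1+\sqrt N/2)^2$.

We begin with $n=1$. Write $F_s(e)=F(e,s)$. Let $g(x)$ be the average of $F$ over the states representing the vertex $x$, and let $g_-(e)$ and $g_+(e)$ be the values of $g$ at the lower and upper ends of $e$. Put
\[
a_0=\|F_0-g_-\|,\qquad a_t=\|F_t-F_{t-1}\|\quad(1\le t\le M),\qquad a_{M+1}=\|g_+-F_M\|,
\]
and let $A$ be the sum of these $M+2$ numbers. Then
\[
\sum_{t=0}^M\|F-E_tF\|^2=\frac{1}{M+1}\Big(a_0^2+a_{M+1}^2+\frac12\sum_{t=1}^Ma_t^2\Big)\ge\frac{A^2}{2(M+1)^2},
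\]
by the Cauchy--Schwarz inequality.

Since $\|g_+-g_-\|\le A$, Fact~\ref{fact:cube} gives $\sd(g)\le A\sqrt N/2$. A random end of a random edge is a uniform vertex, so at least one of $\|g_--\E g\|$ and $\|g_+-\E g\|$ is at most $\sd(g)$. Every $F_s$ is within $A$ of both $g_-$ and $g_+$. Hence $\|F_s-\E g\|\le(1+\sqrt N/2)A$ for all $s$. This proves the case $n=1$.

For general $n$, let $P$ be the product of the $E_t$ with $t$ even, and $Q$ the product of those with $t$ odd. Because $M$ is odd, partitions of the same parity have their nontrivial classes on disjoint sets of states. So $P$ and $Q$ are orthogonal projections, and
\[
(\mathrm{Id}-P)+(\mathrm{Id}-Q)=\sum_t(\mathrm{Id}-E_t).
\]
The case $n=1$ therefore says that $\|P+Q\|\le2-\gamma$ on functions of mean zero.

Any two orthogonal projections, not both zero, satisfy $\|P+Q\|=1+\|PQ\|$. To see this, write $P+Q=SS^*$, where $S(x,y)=x+y$ on $\operatorname{ran}P\oplus\operatorname{ran}Q$. The operator $S^*S$ has identity diagonal blocks and off-diagonal blocks of norm $\|PQ\|$.

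Thus $PQ$ fixes constants and has norm at most $1-\gamma$ on their orthogonal complement, which it preserves. The same is then true of $(PQ)^{\otimes n}=P^{\otimes n}Q^{\otimes n}$. Applying the identity again gives
\[
(\mathrm{Id}-P^{\otimes n})+(\mathrm{Id}-Q^{\otimes n})\succeq\gamma\,\mathrm{Id}
\]
on functions of mean zero. Finally, $P^{\otimes n}$ is the product of the commuting projections $E_t^{\otimes n}$ with $t$ even, so $\mathrm{Id}-P^{\otimes n}\preceq\sum_{t\text{ even}}(\mathrm{Id}-E_t^{\otimes n})$. The same holds for $Q$ and odd $t$, and the lemma follows.
\end{proof}

\subsection{Amplifiers}

Fix $\eta\in(0,1)$ and $D_1,\dots,D_k\ge1$. An amplifier is a space that resembles a Euclidean hypercube at large scales and is covered by sets of low distortion, but on which every Lipschitz map shrinks the hypercube.

\begin{definition}
Let $\emptyset\ne I\subseteq\{1,\dots,k\}$. An \emph{$(I,\theta,\rho)$-amplifier for $\{0,1\}^n$} consists of a metric space $(X,d)$, maps $\sigma:\{0,1\}^n\to X$ and $\pi:X\to\{0,1\}^n$, sets $U_i$ $(i\in I)$ that cover $X$, and maps $F_i:U_i\to\R^n\oplus\ell_2$, with the following properties.
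\begin{enumerate}
\itemsep=0pt
\item[(A1)] The quantities $\big|d(u,v)-\|\pi u-\pi v\|\big|$, $\|\pi\sigma x-x\|$ and $\|F_i(u)-\pi u\|$ are always at most $\rho$.
\item[(A2)] $d(u,v)/(1+\eta)\le\|F_i(u)-F_i(v)\|\le(1+\eta)D_i\,d(u,v)$ for all $u,v\in U_i$.
\item[(A3)] Every $1$-Lipschitz $F:X\to\ell_2$ satisfies $\sd(F\circ\sigma)\le\theta\sqrt n/2+\rho$.
\end{enumerate}
We say that $I$ \emph{achieves} $\theta$ if, for every $\eps>0$ and all sufficiently large $n$, there is an $(I,\theta,\eps\sqrt n)$-amplifier for $\{0,1\}^n$. By convention, $\emptyset$ achieves exactly the numbers $\theta\ge1$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $|I|=m\ge1$, and let $(\lambda_i)_{i\in I}$ satisfy \eqref{eq:adm}. Suppose that $I\setminus\{i\}$ achieves $\theta_i$ for each $i\in I$. Then $I$ achieves every $\theta\ge m\max_i\lambda_i\theta_i$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and define $K>2$ by $(K+2)/(K-2)=1+\eta$. Recall that $\beta=2/\lambda$ does not depend on $M$ or $N$. Choose an odd $M>m$ large, then $N$ large, and then $\xi\in(0,1)$ small, so that $(\beta+4)/\sqrt N\le\eps$ and
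\begin{equation}\label{eq:param}
\Big(\frac12+\frac1{\sqrt N}\Big)\Big(\frac{M+1}{M-m}\,\theta+\xi(M+1)\sqrt{2M}\Big)+\frac1{\sqrt N}\le\frac\theta2+\eps .
\end{equation}
Put $\eps'=\xi/(K+4)$. If $m\ge2$, choose $n_0\ge1$ so that, for every $i\in I$ and every $q\ge n_0$, there is an $(I\setminus\{i\},\theta_i,\eps'\sqrt q)$-amplifier for $\{0,1\}^q$. If $m=1$, let $n_0=1$. Put
\[
n'=\lfloor n/N\rfloor,\qquad \rho'=\eps'\sqrt{n'},\qquad R=K\rho'.
\]
We take $n$ so large that $\rho'\ge\sqrt{n_0}$ and $\eps\sqrt n\ge\sqrt N$.

\medskip\noindent\emph{The base and its cells.}
Let $Y=G^{n'}$, and write $\delta$ for its product metric. Applying $\psi_i$ and $\pi_G$ in each factor gives maps $\Psi_i$ and $\pi_Y$ from $Y$ to $\R^{Nn'}\subseteq\R^n$. Claim~\ref{cl:gadget}(a) holds for $\Psi_i$, and Claim~\ref{cl:gadget}(b) holds with its right-hand sides multiplied by $\sqrt{n'}$.

A \emph{cell of type} $t$, for $1\le t\le M$, is a class $Z$ of $\cP_t^{n'}$. It is a product of some number $n_Z\le n'$ of pairs, together with singletons. Choosing the lower or upper element of each pair defines a map $\iota_Z:\{0,1\}^{n_Z}\to Y$. By Claim~\ref{cl:gadget}(c),
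\begin{equation}\label{eq:cell}
\delta(\iota_Zx,\iota_Zy)=\ell_t\|x-y\|,\qquad\text{and}\qquad
\Psi_i(\iota_Zx)=\Psi_i(\iota_Z0)+\ell_tO_Zx\quad\text{if }i\ne o(t),
\end{equation}
where $O_Z:\R^{n_Z}\to\R^n$ is a linear isometry.

Call $Z$ \emph{served} if $m\ge2$ and $n_Z\ge n_0$. For each served cell $Z$ of type $t$, take an $(I\setminus\{o(t)\},\theta_{o(t)},\eps'\sqrt{n_Z})$-amplifier for $\{0,1\}^{n_Z}$. Denote its data by $X_Z,\sigma_Z,\pi_Z,U_{Z,i},F_{Z,i}$, and multiply its metric by $\ell_t$.

\medskip\noindent\emph{The space.}
Let $X$ be the disjoint union of $Y$ and the spaces $X_Z$. We call these the \emph{parts} of $X$. Choose orthonormal vectors $e_Z\in\ell_2$, one for each served cell. Let $\hat Y=Y\times(\{0\}\cup\{Re_Z\}_Z)$, with the $\ell_2$-product metric $\hat\delta$. Give each $u\in X$ an \emph{anchor} $\hat u\in\hat Y$ by
\[
\hat u=(u,0)\quad\text{for }u\in Y,\qquad\qquad \hat u=(\iota_Z\pi_Zu,\,Re_Z)\quad\text{for }u\in X_Z .
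\]
By (A1) for $X_Z$ and \eqref{eq:cell}, the distance between two points of one part differs from the distance between their anchors by at most $\rho'$.

Join each $u$ to $\hat u$ by an edge of length $\rho'$. Let $d$ be the shortest-path metric on $X\sqcup\hat Y$ generated by these edges, the metrics of the parts, and $\hat\delta$. An excursion from $\hat Y$ into a part and back pays $2\rho'$ and saves at most $\rho'$. So $d=\hat\delta$ on $\hat Y$. For the same reason, $d$ agrees with the given metric on each part. The triangle inequality now gives
\begin{equation}\label{eq:anchor}
|d(u,v)-\hat\delta(\hat u,\hat v)|\le2\rho'\qquad\text{for all }u,v\in X.
\end{equation}
From here on we keep only the restriction of $d$ to $X$.

Let $\pi u$ be the image under $\pi_Y$ of the first coordinate of $\hat u$. Let $\sigma x$ be the point of $Y$ formed by the first $Nn'$ coordinates of $x$.

\medskip\noindent\emph{The sets.}
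Let $U_i$ be the union of $Y$ and the sets $U_{Z,i}$, over all served cells $Z$ whose type is not owned by $i$. These sets cover $X$. Define $F_i(u)=(\Psi_i(u),0)$ on $Y$. On $U_{Z,i}$, with $Z$ of type $t$, define
\[
F_i(u)=\big(\Psi_i(\iota_Z0),\,Re_Z\big)+\ell_t\,(O_Z\oplus\mathrm{Id})\,F_{Z,i}(u).
\]
Let $\hat\Psi_i(y,w)=(\Psi_i(y),w)$ on $\hat Y$. This map does not contract distances and is $D_i$-Lipschitz. By \eqref{eq:cell} and (A1) for $X_Z$,
\begin{equation}\label{eq:close}
\|F_i(u)-\hat\Psi_i(\hat u)\|\le\rho'\qquad\text{for all }u\in U_i .
\end{equation}

\medskip\noindent\emph{Property (A1).}
Recall that $(K+4)\rho'=\xi\sqrt{n'}\le\sqrt{n'}$. From \eqref{eq:anchor}, \eqref{eq:close} and Claim~\ref{cl:gadget}(b), we get
\begin{align*}
\big|d(u,v)-\|\pi u-\pi v\|\big|&\le2\rho'+\sqrt2R+(\beta+2)\sqrt{n'}\le(\beta+4)\sqrt{n'},\\
\|F_i(u)-\pi u\|&\le\rho'+R+\sqrt{n'}\le2\sqrt{n'}.
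\end{align*}
Also $\|\pi\sigma x-x\|\le\sqrt N$. All three bounds are at most $\eps\sqrt n$.

\medskip\noindent\emph{Property (A2).}
For two points of $Y$, this is Claim~\ref{cl:gadget}(a). For two points of one $X_Z$, it is (A2) for $X_Z$, since both sides were scaled by $\ell_t$. If $u$ and $v$ lie in different parts, put $a=\hat\delta(\hat u,\hat v)$. Then $a\ge R=K\rho'$, so \eqref{eq:anchor} and \eqref{eq:close} give
\[
\Big(1-\frac2K\Big)a\le d(u,v)\le\Big(1+\frac2K\Big)a,\qquad
\Big(1-\frac2K\Big)a\le\|F_i(u)-F_i(v)\|\le\Big(1+\frac2K\Big)D_i\,a .
\]
The choice of $K$ gives (A2). Observe that this last case does not use (A2) for any $X_Z$. That is why the distortion of $U_i$ does not grow with the depth of the recursion.

\medskip\noindent\emph{Property (A3).}
Let $F:X\to\ell_2$ be $1$-Lipschitz. We first show that every cell $Z$ of type $t$ satisfies
\begin{equation}\label{eq:cellsd}
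\sd(F\circ\iota_Z)\le\ell_t\theta_{o(t)}\frac{\sqrt{n_Z}}2+\xi\sqrt{n'} .
\end{equation}
If $Z$ is served, then (A3) for $X_Z$ gives $\sd(F\circ\sigma_Z)\le\ell_t\theta_{o(t)}\sqrt{n_Z}/2+\rho'$. By \eqref{eq:anchor} and (A1) for $X_Z$, we have $d(\sigma_Zx,\iota_Zx)\le3\rho'+R$ for all $x$. Adding these bounds gives \eqref{eq:cellsd}.

If $Z$ is not served, we use the trivial bound $\sd(F\circ\iota_Z)\le\ell_t\sqrt{n_Z}/2$. This suffices when $m=1$, since then $\theta_{o(t)}\ge1$. It also suffices when $n_Z<n_0$, since then it is at most $\rho'$.

Let $\tilde F:\Omega^{n'}\to\ell_2$ evaluate $F$ at the point of $Y$ that a state represents. Then $E_0^{\otimes n'}\tilde F=\tilde F$. For $t\ge1$ we have
\[
\|\tilde F-E_t^{\otimes n'}\tilde F\|^2=\E\,\sd(F\circ\iota_Z)^2,
\]
where $Z$ is the cell of type $t$ containing a uniformly random state. For this cell, $\E\,n_Z=2n'/(M+1)$. By \eqref{eq:ell}, $\ell_t\theta_{o(t)}\le\theta/(M-m)$. So \eqref{eq:cellsd} and Minkowski's inequality give
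\[
\Big(\sum_{t=0}^M\|\tilde F-E_t^{\otimes n'}\tilde F\|^2\Big)^{1/2}\le\Big(\frac{\theta}{\sqrt2\,(M-m)}+\xi\sqrt M\Big)\sqrt{n'} .
\]
By Lemma~\ref{lem:poincare},
\[
\sd(\tilde F)\le\Big(\frac12+\frac1{\sqrt N}\Big)\Big(\frac{M+1}{M-m}\,\theta+\xi(M+1)\sqrt{2M}\Big)\sqrt{Nn'} .
\]
Now take a uniformly random state in $\Omega^{n'}$ and, in each factor, move to a random end of its edge. The result is uniform on $\{0,1\}^{Nn'}$. By Claim~\ref{cl:gadget}(a), each factor moves by at most $1$. Hence $\sd(F\circ\sigma)\le\sd(\tilde F)+\sqrt{n'}$, which is at most $(\theta/2+\eps)\sqrt n$ by \eqref{eq:param}.
\end{proof}

\subsection{From Amplifiers to Distortion}

\begin{lemma}\label{lem:dist}
If $\{1,\dots,k\}$ achieves $\theta>0$, then $\cD\big((1+\eta)^2D_1,\dots,(1+\eta)^2D_k\big)\ge1/\theta$.
\end{lemma}

\begin{proof}
Take an amplifier with $\rho=\eps\sqrt n$. By (A2), $c_2(U_i)\le(1+\eta)^2D_i$. Let $F:X\to\ell_2$ be $1$-Lipschitz and contract distances by at most $c=c_2(X)$. By (A1), $d(\sigma x,\sigma y)\ge\|x-y\|-3\rho$. Since $\E\|x-y\|^2=n/2$, it follows that
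\[
\sd(F\circ\sigma)\ge\frac1c\Big(\frac{\sqrt n}2-3\rho\Big).
\]
Comparing with (A3) gives $c\ge(1-6\eps)/(\theta+2\eps)$. Let $\eps\to0$.
\end{proof}

\begin{restated}{thm:lower}
For every $k\ge1$ and $D>1$, $\cD_k(D)\ge B_k(D)$.
\end{restated}

\begin{proof}
Take $\eta$ so small that $D'=D/(1+\eta)^2\ge1$, and let every $D_i$ equal $D'$. For a set of size $m$, the numbers $\lambda_i=1/(m-1+D')$ satisfy \eqref{eq:adm}. Moreover $m\lambda_i=(1+(D'-1)/m)^{-1}$. By Lemma~\ref{lem:step} and induction, every set of size $m$ achieves $1/B_m(D')$. Lemma~\ref{lem:dist} gives $\cD_k(D)\ge B_k(D')$. Let $\eta\to0$.
\end{proof}

\begin{restated}{thm:product}
For all $D_1,\dots,D_k>1$, $\cD(D_1,\dots,D_k)\ge \frac{1}{k!}\prod_{i}D_i$.
\end{restated}

\begin{proof}
We run the construction with $D_i'=D_i/(1+\eta)^2\ge1$. For nonempty $I$, put $S=\sum_{i\in I}1/D_i'$ and $\lambda_i=\min\{1,1/S\}/D_i'$.

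If $S>1$, then $\lambda=1$. If $S\le1$, then $\lambda\le1$ and $\lambda+(D_i'-1)\lambda_i\ge D_i'\lambda_i=1$. So \eqref{eq:adm} holds in both cases. Since $\lambda_i\le1/D_i'$, Lemma~\ref{lem:step} and induction show that $I$ achieves $|I|!/\prod_{i\in I}D_i'$. Apply Lemma~\ref{lem:dist} and let $\eta\to0$.
\end{proof}

\section{Upper Bounds via Random Orderings}

Throughout this section $X=U_1\cup\dots\cup U_k$, where $k\ge2$ and each $U_i$ is nonempty with $c_2(U_i)\le D$.

\subsection{Moving a Map to a Nearby Set}

\begin{lemma}\label{lem:transfer}
Let $U,V\subseteq X$ with $c_2(V)\le D$, and let $f:U\to\ell_2$ be $L$-Lipschitz. Let $r>0$ and $0<\eps\le1$, and put $L'=(1+\eps)DL$. There is an $L'$-Lipschitz map $g:V\to\ell_2$ such that $\|g(v)-f(u)\|\le6L'r/\eps$ whenever $u\in U$, $v\in V$ and $d(u,v)\le r$.
\end{lemma}

\begin{proof}
Let $W$ be a maximal subset of $\{v\in V:d(v,U)\le r\}$ whose points are at distance at least $2r/\eps$ from each other. If $W$ is empty, any constant map works. Otherwise, for $w\in W$ let $g(w)=f(u_w)$, where $u_w$ is a nearest point of $U$ to $w$. For distinct $w,w'\in W$,
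\[
d(u_w,u_{w'})\le d(w,w')+2r\le(1+\eps)\,d(w,w'),
\]
so $g$ is $(1+\eps)L$-Lipschitz on $W$.

Take a non-contracting $D$-Lipschitz map $\varphi:V\to\ell_2$. Extend $g\circ\varphi^{-1}$ from $\varphi(W)$ by Fact~\ref{fact:kir}, and compose with $\varphi$. This extends $g$ to $V$ with Lipschitz constant $L'$.

If $d(u,v)\le r$, then some $w\in W$ is within $2r/\eps$ of $v$. Therefore
\[
\|g(v)-f(u)\|\le L'\cdot\frac{2r}\eps+L\Big(2r+\frac{2r}\eps\Big)\le\frac{6L'r}\eps. \qedhere
\]
\end{proof}

We choose $W$ greedily in a fixed order and fix one optimal Kirszbraun extension for each input. Then $g$ is determined by $U,V,f,r,\eps$, and it is piecewise constant as a function of $r$.

\subsection{Sets as Terminals}

\begin{restated}{thm:ext}
Every $1$-Lipschitz map $f:U_1\to\ell_2$ extends to $X$ with Lipschitz constant $O\big(D^2\log^2k\cdot B_{k-1}(D)\big)$.
\end{restated}

\begin{proof}
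Let $H=\sum_{m=1}^k1/m$, $\eps=1/(DH)$ and $\mu=(1+\eps)D=D+1/H$. Order the indices with $1$ first and $2,\dots,k$ in uniformly random order. Independently choose $\tau$ uniformly from $[0,1)$, and put $r_j=2^{j+\tau}$ for $j\in\mathbb{Z}$.

\medskip\noindent\emph{A random extension.}
For $x\in X$, let $i_j(x)$ be the first index $i$ in the order with $d(x,U_i)\le r_j$. Let $p_j(x)$ be a nearest point of $U_{i_j(x)}$ to $x$, with ties broken in a fixed way. For large $j$ we have $i_j(x)=1$. For very negative $j$, the index $i_j(x)$ is constant and $p_j(x)=x$.

Define maps $f_j^x:U_{i_j(x)}\to\ell_2$ by downward recursion on $j$. For large $j$, let $f_j^x=f$. If $i_j(x)=i_{j+1}(x)$, let $f_j^x=f_{j+1}^x$. Otherwise obtain $f_j^x$ from $f_{j+1}^x$ by Lemma~\ref{lem:transfer}, with $r=3r_j$. Note that $f_j^x$ depends on $x$ only through the sequence $(i_{j'}(x))_{j'\ge j}$.

Put $v_j(x)=f_j^x(p_j(x))$. Let $\Phi(x)$ be the eventual value of $v_j(x)$ as $j\to-\infty$. If $x\in U_1$, then $i_j(x)=1$ for all $j$, and so $\Phi(x)=f(x)$. Thus $F=\E\Phi$ extends $f$. It remains to bound its Lipschitz constant.

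\medskip\noindent\emph{The cost of changing sets.}
List $2,\dots,k$ by increasing distance of $U_i$ from $x$. Call an index a \emph{record for} $x$ if it comes earlier in the random order than every index listed before it. Let $R(x)$ be the number of records. It does not depend on $\tau$.

Every value of $i_j(x)$ other than $1$ is a record. As $j$ decreases, $i_j(x)$ can only move later in the order, so it changes at most $R(x)$ times. Hence each $f_j^x$ is $\mu^{R(x)}$-Lipschitz.

Since $d(p_j(x),p_{j+1}(x))\le3r_j$, Lemma~\ref{lem:transfer} gives $\|v_j(x)-v_{j+1}(x)\|\le18\mu^{R(x)}r_j/\eps$. Summing the geometric series,
\begin{equation}\label{eq:tail}
\|\Phi(x)-v_j(x)\|\le18\,\mu^{R(x)}r_j/\eps\qquad\text{for every }j.
\end{equation}

\medskip\noindent\emph{The scale at which two points separate.}
Fix $x\ne y$, and write $d=d(x,y)$. Let $j$ be the least integer such that $r_j\ge d$ and $i_{j'}(x)=i_{j'}(y)$ for all $j'\ge j$. Then $f_j^x=f_j^y$ and $d(p_j(x),p_j(y))\le3r_j$. With \eqref{eq:tail}, this gives
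\begin{equation}\label{eq:pair}
\|\Phi(x)-\Phi(y)\|\le\frac{21}{\eps}\big(\mu^{R(x)}+\mu^{R(y)}\big)\,r_j .
\end{equation}

By minimality of $j$, either $r_j<2d$ or $i_{j-1}(x)\ne i_{j-1}(y)$. In the second case, let $a$ be the first index in the order with $d(x,U_a)\le r_{j-1}+d$. This index is either $1$ or a record for $x$. If $d(x,U_a)\le r_{j-1}-d$, then $a$ would equal both $i_{j-1}(x)$ and $i_{j-1}(y)$. So $|d(x,U_a)-r_{j-1}|\le d$. In both cases,
\[
r_j\le2d+2\sum_a\sum_{j'\in\mathbb{Z}}r_{j'}\,\mathbf 1\big[\,|d(x,U_a)-r_{j'}|\le d\,\big],
\]
where $a$ ranges over $1$ and the records for $x$.

For any interval $J$,
\[
\E_\tau\sum_{j'}r_{j'}\mathbf 1[r_{j'}\in J]=\int_\R2^s\,\mathbf 1[2^s\in J]\,ds\le\frac{|J|}{\ln2}.
\]
Hence, for each fixed order, $\E_\tau r_j\le8d\,(1+R(x))$. By symmetry, also $\E_\tau r_j\le8d\,(1+R(y))$. We use the first bound for the first term of \eqref{eq:pair} and the second bound for the second. This gives
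\[
\|F(x)-F(y)\|\le\frac{336}{\eps}\,\E\big[(1+R)\mu^R\big]\cdot d(x,y),
\]
where, by Fact~\ref{fact:rec}, $R$ is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1{k-1}$.

Independence gives $\E\mu^R=B_{k-1}(\mu)$ and
\[
\E[R\mu^R]=B_{k-1}(\mu)\sum_{m=1}^{k-1}\frac{\mu}{m-1+\mu}\le\mu H\,B_{k-1}(\mu).
\]
Finally,
\[
\frac{B_{k-1}(\mu)}{B_{k-1}(D)}=\prod_{m=1}^{k-1}\Big(1+\frac{1/H}{m-1+D}\Big)\le e .
\]
Since $1/\eps=DH$ and $\mu\le2D$, the Lipschitz constant of $F$ is $O(D^2H^2B_{k-1}(D))$.
\end{proof}

\subsection{Combining the Extensions}

We need a map that truncates Euclidean distances at a variable height.

\begin{claim}\label{cl:cone}
There is a map $\Gamma$ from $\ell_2\times[0,\infty)$ to a Hilbert space such that $\Gamma(u,0)=0$ and
\[
\tfrac12\min\{a^2,\|u-v\|^2\}\le\|\Gamma(u,a)-\Gamma(v,b)\|^2\le2(a-b)^2+\|u-v\|^2 .
\]
\end{claim}

\begin{proof}
Write $w=\|u-v\|$. The Gaussian kernel is positive semidefinite, and hence so is
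\[
2\int_0^\infty a^2e^{-ta^2}\,b^2e^{-tb^2}\,e^{-tw^2}\,dt=\frac{2a^2b^2}{a^2+b^2+w^2},
\]
which we read as $0$ when $ab=0$. Let $\Gamma$ have these inner products. Then $\|\Gamma(u,a)\|=a$. If $a=b=0$, there is nothing more to prove. Otherwise
\[
\|\Gamma(u,a)-\Gamma(v,b)\|^2=\frac{(a^2-b^2)^2+(a^2+b^2)w^2}{a^2+b^2+w^2}.
\]
The upper bound follows from $(a+b)^2\le2(a^2+b^2)$. The lower bound follows by dropping $(a^2-b^2)^2$ and using $\frac{Aw^2}{A+w^2}\ge\frac12\min\{A,w^2\}$ with $A=a^2+b^2$.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $\Lambda\ge1$. Suppose that for each $i$ there is a $1$-Lipschitz map $\varphi_i:X\to\ell_2$ with $\|\varphi_i(u)-\varphi_i(v)\|\ge d(u,v)/\Lambda$ for all $u,v\in U_i$. Then $c_2(X)=O(\Lambda\log^{3/2}k)$.
\end{lemma}

\begin{proof}
Let $\tilde\varphi_i(x)=(\varphi_i(x),d(x,U_i))$, which is $\sqrt2$-Lipschitz. For $i\in S\subseteq\{1,\dots,k\}$, define
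\[
a_i^S(x)=\max\Big\{0,\ \min\big\{\operatorname{diam}X,\ \min_{j\in S\setminus\{i\}}d(x,U_j)\big\}-d(x,U_i)\Big\},
\]
where an empty minimum is $+\infty$. Each $a_i^S$ is $2$-Lipschitz, and at any point at most one of them is nonzero. So by Claim~\ref{cl:cone}, the map
\[
\Phi_S(x)=\bigoplus_{i\in S}\Gamma\big(\tilde\varphi_i(x),a_i^S(x)\big)
\]
is $\sqrt{20}$-Lipschitz.

Let $T=\lceil\log_2k\rceil+1$. For $1\le g\le T$, let $S_g$ contain each index independently with probability $2^{-g}$. Taking direct sums gives a map $\Phi$ into Hilbert space with
\[
\|\Phi(x)-\Phi(y)\|^2=\sum_{g=1}^T\E\|\Phi_{S_g}(x)-\Phi_{S_g}(y)\|^2 .
\]
This map is $\sqrt{20T}$-Lipschitz.

For the lower bound, fix $x\ne y$ and put $\alpha=d(x,y)/(12\Lambda)$. We first check that
\begin{equation}\label{eq:sep}
d(x,U_i)\le\alpha\quad\Longrightarrow\quad\|\tilde\varphi_i(x)-\tilde\varphi_i(y)\|\ge\alpha .
\end{equation}
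If $d(y,U_i)>2\alpha$, the last coordinate gives this. Otherwise, passing to nearest points of $U_i$ gives
\[
\|\varphi_i(x)-\varphi_i(y)\|\ge\frac{d(x,y)-3\alpha}{\Lambda}-3\alpha\ge6\alpha.
\]

For $0\le s\le T$, let $N_s$ count the indices $i$ with $d(x,U_i)\le s\alpha/T$. Since $1\le N_0\le N_T\le k<2^T$, some $s<T$ has $N_{s+1}\le2N_s$. Choose $g$ with $2N_s\le2^g<4N_s$. Then $1\le g\le T$.

Consider the event that $S_g$ contains exactly one of the $N_{s+1}$ nearest indices, and that this index $i$ is among the $N_s$ nearest. Its probability is
\[
N_s\,2^{-g}(1-2^{-g})^{N_{s+1}-1}\ge\frac14(1-2^{-g})^{2^g}\ge\frac1{16}.
\]
On this event $a_i^{S_g}(x)\ge\alpha/T$. By \eqref{eq:sep} and Claim~\ref{cl:cone}, we conclude that $\|\Phi(x)-\Phi(y)\|^2\ge\frac1{32}(\alpha/T)^2$. So $\Phi$ has distortion $O(\Lambda T^{3/2})$.
\end{proof}

\begin{restated}{thm:upper}
For every $k\ge2$ and $D\ge1$, $\cD_k(D)=O\big(D^3\log^{7/2}k\cdot B_{k-1}(D)\big)$.
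\end{restated}

\begin{proof}
For each $i$, take a $1$-Lipschitz map of $U_i$ into $\ell_2$ that contracts distances by at most $D$. Extend it to $X$ by Theorem~\ref{thm:ext}, with $U_i$ in the role of $U_1$, and rescale it to be $1$-Lipschitz. The resulting maps satisfy the hypothesis of Lemma~\ref{lem:combine} with $\Lambda=O(D^3\log^2k\cdot B_{k-1}(D))$.
\end{proof}

The same deduction, read together with Theorem~\ref{thm:lower}, shows that the exponent $D-1$ in Theorem~\ref{thm:ext} cannot be lowered either.

\end{document}
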